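\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Hd}{\mathcal{H}^2}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sbv}{SBV}
\DeclareMathOperator{\bv}{BV}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\title{A free boundary problem for nematic droplets without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

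\begin{abstract}
A drop of nematic liquid crystal of given volume in $\R^3$ minimizes the sum of the Oseen--Frank energy and an anchoring energy on its free surface. Lin and Poon found minimizers among convex sets. We prove that an optimal droplet exists among all open sets with rectifiable boundary of finite area, and that it is bounded and connected. This holds for strong homeotropic anchoring and for every positive continuous weak anchoring law, convexified when it is not elliptic. Under weak anchoring the boundary satisfies uniform density estimates and the director has no defects. As a consequence, large optimal droplets need not be convex.

\smallskip
\textsc{MSC 2020:} 35R35, 49Q10, 76A15.

\textsc{Keywords:} liquid crystal droplet, anchoring, free boundary, free discontinuity
\end{abstract}

\section{Introduction}

Let $V>0$, and let $W\colon\Sph\times\R^{3\times3}\to\R$ be a continuous function such that each $W(a,\cdot)$ is a positive definite quadratic form. Let $f\colon[-1,1]\to(0,+\infty]$ be of one of the following types:
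\begin{itemize}[leftmargin=4em]
\item[(WA)] \emph{weak anchoring:} $f$ is finite and continuous;
\item[(HA)] \emph{homeotropic anchoring:} $f(1)=\mu<+\infty$ and $f=+\infty$ on $[-1,1)$.
\end{itemize}
Writing $\nu$ for the outer normal, we are interested in the energy
\begin{equation}\label{eq:energy}
\E(\Omega,u)=\int_\Omega W(u,\nabla u)\,dx+\int_{\partial\Omega}f(u\cdot\nu)\,d\Hd
\end{equation}
and in the problem
\begin{equation}\label{eq:problem}
\inf\left\{\E(\Omega,u)\ \middle|\ \begin{aligned}&\Omega\subset\R^3\text{ open, bounded and Lipschitz},\\ &|\Omega|=V,\quad u\in W^{1,2}(\Omega;\Sph)\end{aligned}\right\}.
\end{equation}
In case (HA) the boundary term is $\mu\Hd(\partial\Omega)$, under the constraint $u=\nu$ on $\partial\Omega$.

Here $\Omega$ is a nematic drop suspended in an isotropic fluid and $u$ is its director \cite{virga}. The model density is $W=|\nabla u|^2$. Every Oseen--Frank density obeying the strict Ericksen inequalities is admissible, after adding a large multiple of $|(\nabla u)^Tu|^2$, which vanishes on unit vector fields. If $\Omega$ is fixed, $W=|\nabla u|^2$ and $f$ is smooth, the best director is a harmonic map with a boundary condition of Robin type:
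\[
\begin{cases}
-\Delta u=|\nabla u|^2u&\text{in }\Omega,\\[3pt]
2\dfrac{\partial u}{\partial\nu}+f'(u\cdot\nu)\big(\nu-(u\cdot\nu)u\big)=0&\text{on }\partial\Omega.
\end{cases}
\]

The existence of an optimal shape was studied by Lin and Poon \cite{LP}, who obtained it among convex sets. Li and Wang \cite{LW} (see also \cite{DLW}) replaced convex sets by $M$-uniform domains with $M$ fixed, which under weak anchoring are also required to be outer minimizing. A planar problem with tangential anchoring is solved in \cite{GL}. The closest work is that of Giacomini and Paparini \cite{GP}, who obtain generalized minimizers for weak anchoring in a class of drops with inner boundaries, and relate their problem to the one for regular domains. To our knowledge, the existence of an \emph{open} optimal droplet without a priori geometric restrictions was unknown in both cases, and in case (HA) no generalized minimizer was available either. We answer this question.

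We adopt the strategy used for thermal insulation by Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT}, which builds on \cite{BG,BL,CK}. One extends the state by zero, charges both of its traces on the jump set, and recovers an open set from density estimates. Let $\varphi(a,\cdot)$ be the convex envelope of
\[
F(a,p)=|p|\,f\Big(\frac{a\cdot p}{|p|}\Big),\qquad F(a,0)=0,
\]
and set $\varphi(0,\cdot)=0$ and $W(0,\cdot)=0$. We call $f$ \emph{elliptic} if $\varphi=F$. This holds in case (HA), for $f(s)=\mu+k(1-s)$ with $k\ge0$, and for the Rapini--Papoular law $f(s)=\mu(1+\alpha s^2)$ with $-1/2\le\alpha\le1$. For other laws the convexification accounts for fine corrugations of the surface. The function $v=u\chi_\Omega$ belongs to
\[
X=\left\{v\in\sbv(\R^3;\R^3)\ \middle|\ |v|\in\{0,1\}\text{ a.e.},\ \nabla v\in L^2,\ \Hd(J_v)<+\infty\right\},
\]
and we are led to the functional
\begin{equation}\label{eq:relaxed}
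\F(v)=\int_{\R^3}W(v,\nabla v)\,dx+\int_{J_v}\big[\varphi(v^-,\nu)+\varphi(v^+,-\nu)\big]\,d\Hd
\end{equation}
and to the problem
\begin{equation}\label{eq:problemr}
m=\inf\left\{\F(v)\ \middle|\ v\in X,\ \|v\|_1=V\right\}.
\end{equation}
Here $\nu$ is a unit normal to $J_v$, and $v^+$ is the trace on the side toward which it points.

By an \emph{open droplet} we mean a pair $(\Omega,u)$, where $\Omega$ is an open set of finite measure, $\partial\Omega$ is countably $\Hd$-rectifiable with $\Hd(\partial\Omega)<+\infty$, and $u\in W^{1,2}(\Omega;\Sph)$. Its energy $\overline\E(\Omega,u)$ is given by \eqref{eq:relaxed} with $v=u\chi_\Omega$ and with the whole of $\partial\Omega$ in place of $J_v$. On Lipschitz sets $\overline\E\le\E$, with equality if $f$ is elliptic. Our results are the following.

\begin{teor}\label{teor:main1}
Let $f$ be of type {\rm(WA)} or {\rm(HA)}, and let $V>0$. Then problem \eqref{eq:problemr} has a solution. Every solution has the form $v=u\chi_\Omega$, where $\Omega$ is a bounded connected open set, $u\in W^{1,2}(\Omega;\Sph)$, and
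\[
\Hd(\partial\Omega\,\triangle\,J_v)=0.
\]
The pair $(\Omega,u)$ minimizes $\overline\E$ among all open droplets of volume $V$, and $\overline\E(\Omega,u)=m$.
\end{teor}

\begin{teor}\label{teor:main2}
Let $f$ be of type {\rm(WA)} and let $(\Omega,u)$ be as in Theorem \ref{teor:main1}. There are constants $c,C>0$, depending only on $W$ and $f$, such that
\[
cr^2\le\Hd(\partial\Omega\cap B_r(x))\le Cr^2,\qquad|\Omega\cap B_r(x)|\ge cr^3
\]
for $x\in\partial\Omega$ and $0<r\le c\min\{1,V^{1/3}\}$, and
\[
\min\{|\Omega\cap E|,|\Omega\setminus E|\}^{2/3}\le C\,P(E;\Omega)
\]
for every set $E$ of finite perimeter. Moreover $u\in C^{0,1/2}_{\rm loc}(\Omega)$, so the director has no defects.
\end{teor}

\begin{teor}\label{teor:main3}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item In case {\rm(WA)}, the infimum \eqref{eq:problem} equals $m$.
\item In case {\rm(HA)}, $m$ is the limit as $k\to+\infty$ of the infima \eqref{eq:problem} for $f_k(s)=\mu+k(1-s)$.
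\item Let $W(a,\xi)=|\xi|^2$, and let $f$ be of type {\rm(WA)} with $f(s)>f(1)$ for $|s|<1$. If $V$ is large enough, no optimal open droplet is convex, and no convex set attains the infimum \eqref{eq:problem}.
\end{enumerate}
\end{teor}

Section \ref{sec:existence} solves problem \eqref{eq:problemr}. Theorems \ref{teor:main1} and \ref{teor:main2} are proved in Section \ref{sec:density}, and Theorem \ref{teor:main3} in Section \ref{sec:lipschitz}. In case (WA), the solvability of \eqref{eq:problemr} and Theorem \ref{teor:main3}(a) are counterparts of the results of \cite{GP}, and the blow-up in Section \ref{sec:density} follows \cite{DCL} and its sphere-valued version \cite{CL}.

Case (HA) needs a further idea. The comparisons of \cite{ACNT,CK} create new jumps along a sphere, and here such jumps have infinite energy. We show instead that the constraint forces a small jump set to lie in balls whose \emph{radii} have a sum controlled by the Dirichlet integral (Lemma \ref{lemma:spheres}). Most spheres then miss the jump set, and competitors can be built inside them.

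We do not claim that optimal droplets are Lipschitz or free of inner walls. In case (HA) we do not decide whether the ball is optimal, nor whether $m$ equals the infimum \eqref{eq:problem} under the exact constraint. Strong tangential anchoring is not covered; for oblique angles see Remark \ref{oss:cone}.

\section{Notation and tools}

Our reference for functions of bounded variation is \cite{AFP}. We write $|E|$ for Lebesgue measure, $\partial^*E$ for the essential boundary, $\Div$ for the distributional divergence, and $\Pi(y)=y/|y|$. For $v\in\sbv$ we have
\[
Dv=\nabla v\,dx+(v^+-v^-)\otimes\nu\,\Hd\lfloor J_v .
\]
The traces $v^\pm$ exist $\Hd$-a.e.\ on every oriented rectifiable set, and off $J_v$ both equal the approximate limit $\tilde v$. If $v\in X$, they lie in $\Sph\cup\{0\}$, and $\partial^*\{v\ne0\}\subseteq J_v$ up to an $\Hd$-null set. We denote by $\F(v;U)$ the functional \eqref{eq:relaxed} with both integrals restricted to $U$.

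We shall use the following standard facts; see \cite{AFP,EG}.
\begin{enumerate}[label=(F\arabic*)]
\item If $K$ is closed and $\Hd(K)<+\infty$, every bounded $v\in W^{1,1}(\R^3\setminus K)$ is in $\sbv(\R^3)$, and $\Hd(J_v\setminus K)=0$.
\item If $v\in\sbv$, then for a.e.\ $\rho$ the restriction of $v$ to $\partial B_\rho(x)$ agrees with both traces and is an $\sbv$ function on the sphere. Its gradient $\nabla_\tau v$ is the tangential part of $\nabla v$, and its jump set is $J_v\cap\partial B_\rho(x)$ up to an $\Hu$-null set. An $\Hd$-null set meets almost every $\partial B_\rho(x)$ in an $\Hu$-null set.
\item Let $v\in X$ and $r\to0$. Then $r^{-2}\Hd(J_v\cap B_r(x))$ tends to $\pi$ for $\Hd$-a.e.\ $x\in J_v$, and to $0$ for $\Hd$-a.e.\ $x\notin J_v$. Moreover $r^{-1}\int_{B_r(x)}|\nabla v|^2\to0$ for $\Hu$-a.e.\ $x$.
\item For every ball $B$, $\min\{|B\cap E|,|B\setminus E|\}\le C\,P(E;B)^{3/2}$.
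\end{enumerate}

\begin{teor}[Compactness, {\cite[Theorems 4.7 and 4.8]{AFP}}]\label{teor:compactness}
Let $B$ be a ball, and let $v_j\in\sbv(B;\R^3)$ have $\|v_j\|_\infty+\|\nabla v_j\|_2+\Hd(J_{v_j})$ bounded. Then a subsequence converges in $L^1(B)$ to some $v\in\sbv(B;\R^3)$, with $\nabla v_j\rightharpoonup\nabla v$ in $L^2$ and $\Hd(J_v)\le\liminf_j\Hd(J_{v_j})$.
\end{teor}

\begin{teor}[Poincar\'e inequality, {\cite{DCL}, \cite[Theorem 4.14 and Remark 4.15]{AFP}}]\label{teor:poincare}
There are absolute constants $\eps_*,C>0$ with the following property. Let $v\in\sbv(B_r;\R^3)$ satisfy $\Hd(J_v)\le\eps_*r^2$, and let $b$ be a vector of medians of its components. Then there is a componentwise truncation $\bar v$ of $v$ such that
\[
|D\bar v|(B_r)\le C\|\nabla v\|_1,\qquad\|\bar v-b\|_6\le C\|\nabla v\|_2,\qquad|\{v\ne\bar v\}|\le C\,\Hd(J_v)^{3/2}.
\]
\end{teor}

\begin{teor}[Scalar relaxation, {\cite[Chapter X]{ET}}]\label{teor:relaxation}
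Let $O$ be a bounded smooth open set. Let $G\colon\overline O\times\R^3\to\R$ be continuous, with $c|p|\le G(x,p)\le C|p|$, and let $G^{**}$ be its convex envelope in $p$. For every $\psi\in C_c^\infty(O)$ there are $\psi_j\in C_c^\infty(O)$ such that $\psi_j\to\psi$ in $L^1$ and $\int_OG(x,\nabla\psi_j)\to\int_OG^{**}(x,\nabla\psi)$.
\end{teor}

The next estimate is well known; see for instance \cite{BN}.

\begin{lemma}\label{lemma:extension}
The harmonic extension $h$ of a map $g\in W^{1,2}(\partial B_\rho;\Sph)$ satisfies $1-|h|\le C\|\nabla_\tau g\|_2$ in $B_\rho$.
\end{lemma}
\begin{proof}
By scaling, let $\rho=1$. Given $y\in B_1\setminus\{0\}$, let $S_k$, $k\ge0$, be the spherical cap with centre $y/|y|$ and radius $2^k(1-|y|)$, and let $g_0$ be the mean of $g$ on $S_0$. By the two-dimensional Poincar\'e inequality, the mean oscillation of $g$ on any cap is at most $C\|\nabla_\tau g\|_2$. Hence $1-|g_0|\le C\|\nabla_\tau g\|_2$, and the mean of $|g-g_0|$ on $S_k$ is at most $C(k+1)\|\nabla_\tau g\|_2$. The Poisson kernel at $y$ is bounded by $C\sum_k2^{-k}\chi_{S_k}/\Hd(S_k)$, so $|h(y)-g_0|\le C\|\nabla_\tau g\|_2$.
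\end{proof}

\begin{oss}\label{oss:phi}
We fix $\kappa>0$ such that, for $a\in\Sph$,
\[
\kappa|\xi|^2\le W(a,\xi)\le\kappa^{-1}|\xi|^2,\qquad\kappa|p|\le\varphi(a,p)\le\kappa^{-1}|p|\quad\text{whenever }\varphi(a,p)<+\infty.
\]
The function $\varphi$ is lower semicontinuous, and it is convex and positively $1$-homogeneous in $p$. In case (HA) it is finite exactly when $p=|p|a$. In case (WA) it is finite, Lipschitz in $p$, and invariant under simultaneous rotations of $a$ and $p$; hence it is Lipschitz on $(\Sph\cup\{0\})\times\Sph$. At a jump point of $v\in X$ at least one trace is a unit vector, so
\begin{equation}\label{eq:coercive}
\F(v;U)\ge\kappa\Big(\int_U|\nabla v|^2\,dx+\Hd(J_v\cap U)\Big).
\end{equation}
If $\F(v)<+\infty$, the reverse inequality holds with $2\kappa^{-1}$ in place of $\kappa$.
\end{oss}

Until Section \ref{sec:lipschitz}, constants depend only on $W$ and $f$ unless otherwise indicated.

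\section{Existence of minimizers}\label{sec:existence}

Proposition \ref{prop:existence} below provides a solution of \eqref{eq:problemr}, and Lemma \ref{lemma:splitting} estimates the cost of splitting it. We start with semicontinuity, by the method of jointly convex integrands \cite[Section 5.3]{AFP}. In case (HA) the statement includes the fact that the constraint passes to the limit.

\begin{lemma}\label{lemma:lsc}
Let $v_j\in X$ satisfy
\begin{equation}\label{eq:bounded}
\sup_j\big(\|v_j\|_1+\|\nabla v_j\|_2+\Hd(J_{v_j})\big)<+\infty,
\end{equation}
and let $v_j\to v$ in $L^1_{\rm loc}$. Then $v\in X$ and $\F(v;U)\le\liminf_j\F(v_j;U)$ for every open set $U$.
\end{lemma}
\begin{proof}
By Theorem \ref{teor:compactness}, $v\in X$ and $\nabla v_j\rightharpoonup\nabla v$ in $L^2$. Write $W(a,\xi)=|M(a)\xi|^2$, with $M$ continuous on $\Sph\cup\{0\}$. Then $M(v_j)\nabla v_j\rightharpoonup M(v)\nabla v$, so the bulk term is lower semicontinuous.

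Let $\Sigma_j$ be the surface part of the measure $\F(v_j;\cdot)$. We may assume that $\Sigma_j(U)$ has a finite limit and that $\Sigma_j$ converges weakly$^*$ to a measure $\Sigma$ in $U$. Set
\[
\mathcal G=\left\{g\in C^1(\R^3;\R^3)\ \middle|\ g(0)=0,\ g(a)\cdot p\le\varphi(a,p)\text{ for all }a\in\Sph,\ p\in\R^3\right\}.
\]
For $g\in\mathcal G$ the chain rule gives
\[
\tr\big(Dg(v_j)\nabla v_j\big)\,dx-\Div g(v_j)=\big(g(v_j^-)-g(v_j^+)\big)\cdot\nu\,\Hd\lfloor J_{v_j}\le\Sigma_j.
\]
The left side converges in distributions to the same expression for $v$. Therefore
\[
\big(g(v^-)-g(v^+)\big)\cdot\nu\,\Hd\lfloor J_v\le\Sigma\qquad\text{in }U.
\]
We apply this to a countable subset of $\mathcal G$ that is dense for uniform convergence on $\Sph$. It then suffices to prove that
\begin{equation}\label{eq:sup}
\sup_{g\in\mathcal G}\big(g(a)-g(b)\big)\cdot\nu=\varphi(a,\nu)+\varphi(b,-\nu)\qquad\text{for }a\ne b\text{ in }\Sph\cup\{0\}.
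\end{equation}

For $a\in\Sph$, the function $\varphi(a,\cdot)$ is the supremum of its linear minorants $p\mapsto q\cdot p$. Fix such a $q$ and $t\in(0,1)$. The lower semicontinuous function $(a',p)\mapsto\varphi(a',p)-tq\cdot p$ is positive on $\{a\}\times\Sph$, hence on a neighbourhood of this set in $\Sph\times\Sph$. Thus $t\zeta q\in\mathcal G$ for every cut-off function $0\le\zeta\le1$ supported close enough to $a$. Adding two such functions with disjoint supports, one at $a$ and one at $b$ (only one if $a$ or $b$ is zero), gives \eqref{eq:sup}.
\end{proof}

\begin{lemma}\label{lemma:scaling}
We have $cV^{2/3}\le m<+\infty$, and every $w\in X$ satisfies
\begin{equation}\label{eq:scaling}
\F(w)\ge m\min\left\{1,\big(\|w\|_1/V\big)^{2/3}\right\}.
\end{equation}
\end{lemma}
\begin{proof}
The lower bound on $m$ follows from \eqref{eq:coercive} and the isoperimetric inequality. A ball with director $x/|x|$ has finite energy. For $w\ne0$, dilation by $t=(V/\|w\|_1)^{1/3}$ multiplies the bulk term by $t$ and the surface term by $t^2$, so $m\le\max\{1,t^2\}\F(w)$.
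\end{proof}

The following version of the concentration-compactness principle \cite{lions} involves no cutting, and so it also applies in case (HA).

\begin{lemma}\label{lemma:profiles}
Let $v_j\in X$ satisfy \eqref{eq:bounded} and $\|v_j\|_1=V$. After passing to a subsequence, there are at most countably many $v^i\in X$, independent of $f$, such that
\[
\sum_i\|v^i\|_1=V,\qquad\sum_i\F(v^i)\le\liminf_j\F(v_j).
\]
\end{lemma}
\begin{proof}
Order the open unit lattice cubes so that the volumes $\alpha_j^1\ge\alpha_j^2\ge\dots$ of their intersections with $\{v_j\ne0\}$ decrease and sum to $V$. Let $x_j^i$ be their centres. We have $\alpha^i_j\le V/i$, and the Sobolev inequality for $\bv$ on each cube gives $\sum_i(\alpha_j^i)^{2/3}\le L$, with $L$ independent of $j$. Hence
\begin{equation}\label{eq:tail}
\sum_{i>N}\alpha^i_j\le L\,(V/N)^{1/3}.
\end{equation}
By a diagonal argument, we may assume that $v_j(x_j^i+\cdot)\to v^i$ in $L^1_{\rm loc}$ for each $i$, and that each sequence $x_j^i-x_j^k$ is either eventually constant or divergent. Call $i$ and $k$ equivalent in the first case, and keep one index from each class.

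For fixed $R$ and finitely many of the retained indices, the balls $B_R(x_j^i)$ are eventually disjoint. This gives $\sum_i\|v^i\|_1\le V$ and, by Lemma \ref{lemma:lsc}, the energy inequality. Each of the first $N$ cubes eventually has a fixed position relative to the representative of its class. So \eqref{eq:tail} gives $\sum_i\|v^i\|_1\ge V$.
\end{proof}

\begin{prop}[Existence]\label{prop:existence}
Problem \eqref{eq:problemr} has a solution.
\end{prop}
\begin{proof}
Apply Lemma \ref{lemma:profiles} to a minimizing sequence, and set $t_i=\|v^i\|_1/V$. By \eqref{eq:scaling}, $\sum_it_i^{2/3}\le1=\sum_it_i$. Hence $t_i=1$ for some $i$, and this $v^i$ is a minimizer.
\end{proof}

\begin{lemma}\label{lemma:splitting}
Let $v$ be a minimizer and let $E$ be a set of finite perimeter. Set
\[
p(E)=\Hd\big(\{x\in\partial^*E\setminus J_v\mid\tilde v(x)\ne0\}\big),\qquad t=\frac1V\min\left\{\|v\chi_E\|_1,\|v\chi_{\R^3\setminus E}\|_1\right\}.
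\]
If $p(E)=0$, then $t=0$. In case {\rm(WA)}, $(tV)^{2/3}\le C\,p(E)$.
\end{lemma}
\begin{proof}
The functions $v\chi_E$ and $v\chi_{\R^3\setminus E}$ belong to $X$ and jump only on $J_v\cup\partial^*E$. On each side of this set, one of them has the trace of $v$ and the other has trace zero. Hence the sum of their energies is at most $m$ if $p(E)=0$, and at most $m+2\kappa^{-1}p(E)$ in case (WA). By \eqref{eq:scaling} and $t\le1/2$, this sum is at least
\[
m\big(t^{2/3}+1-t\big)\ge m+m\big(1-2^{-1/3}\big)t^{2/3}.
\]
Both claims follow, since $m\ge cV^{2/3}$.
\end{proof}

\section{Density estimates for the jump set}\label{sec:density}

We now prove Theorems \ref{teor:main1} and \ref{teor:main2}. Lemmas \ref{lemma:weak} and \ref{lemma:spheres} contain the estimates specific to (WA) and (HA). Lemma \ref{lemma:decay} is a decay estimate, and Proposition \ref{prop:regularity} shows that there are no jumps where the energy is small.

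Throughout this section $v$ is a solution of \eqref{eq:problemr}, and
\[
\omega(x,r)=\frac1r\int_{B_r(x)}|\nabla v|^2,\qquad\theta(x,r)=\frac{\Hd(J_v\cap B_r(x))}{r^2},\qquad e(x,r)=r\,\omega(x,r)+r^2\theta(x,r).
\]
By \eqref{eq:scaling}, increasing the volume cannot lower the energy below $m$. In particular, for every ball $B$ and every $w\in X$,
\begin{equation}\label{eq:filling}
\F(v;\overline B)\le\F(w;\overline B)\qquad\text{if }|w|=1\text{ in }B\text{ and }w=v\text{ outside }B.
\end{equation}

The first lemma adapts the upper bound and the volume estimate of \cite[Section 4]{ACNT}.

\begin{lemma}\label{lemma:weak}
Assume {\rm(WA)}. Then $e(x,r)\le Cr^2$ for all $x$ and $r$. If $|B_r|\le V/2$ and $v$ does not vanish a.e.\ in $B_{r/2}(x)$, then $|\{v\ne0\}\cap B_r(x)|\ge cr^3$.
\end{lemma}
\begin{proof}
For the first claim, use \eqref{eq:filling} with $w$ equal to a constant unit vector in $B_r(x)$. For the second, set $U(\rho)=|\{v\ne0\}\cap B_\rho(x)|$. Lemma \ref{lemma:splitting} with $E=B_\rho(x)$ gives $U^{2/3}\le CU'$ for a.e.\ $\rho<r$. Since $U>0$ on $[r/2,r]$, we have $(U^{1/3})'\ge c$ there, and we integrate.
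\end{proof}

\begin{lemma}\label{lemma:spheres}
Assume {\rm(HA)}. There are $C_1,\eps_1>0$ such that the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\theta(x,r)\le\eps_*$, then
\[
\theta(x,r/2)\le C_1\big(\omega(x,r)^{1/2}+\theta(x,r)^{3/2}\big).
\]
\item If $\theta(x,r)\le\eps_1$, then the restriction of $v$ to $\partial B_\rho(x)$ is of class $W^{1,2}$ for all $\rho\in(0,r/2)$ outside a set of measure at most $Cr\,\omega(x,r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\F(v)$ is finite, $v^-\in\{0,\nu\}$ and $v^+\in\{0,-\nu\}$ at $\Hd$-a.e.\ point of $J_v$. Thus $(v^--v^+)\cdot\nu\ge1$, that is,
\[
\Hd\lfloor J_v\le\tr(\nabla v)\,dx-\Div v.
\]
Test this inequality with $\zeta\in C_c^\infty(B_r(x))$ such that $0\le\zeta\le1$, $\zeta=1$ on $B_{r/2}(x)$ and $|\nabla\zeta|\le4/r$. With $b$ as in Theorem \ref{teor:poincare}, we obtain
\[
\Hd(J_v\cap B_{r/2}(x))\le\int\zeta\tr(\nabla v)\,dx+\int(v-b)\cdot\nabla\zeta\,dx.
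\]
The first integral is at most $Cr^2\omega(x,r)^{1/2}$. For the second we use
\[
\int_{B_r(x)}|v-b|\le Cr^{5/2}\|\bar v-b\|_6+C|\{v\ne\bar v\}|\le Cr^3\big(\omega(x,r)^{1/2}+\theta(x,r)^{3/2}\big).
\]

(b) Fix $0<\delta\le\min\{\eps_*,1\}$ with $2C_1\delta^{1/2}\le1$, and let $\eps_1=\delta/4$. By (a),
\[
\theta(y,s)\le\delta\ \text{ and }\ \omega(y,s)\le\delta^3\quad\Longrightarrow\quad\theta(y,s/2)\le\delta.
\]
Every $y\in B_{r/2}(x)$ has $\theta(y,r/2)\le\delta$, whereas $\theta(y,s)\to\pi$ for $\Hd$-a.e.\ $y\in J_v$. Hence for $\Hd$-a.e.\ $y\in J_v\cap B_{r/2}(x)$ there is $s_y\le r/2$ with $\omega(y,s_y)>\delta^3$. Vitali's lemma gives disjoint balls $B_{s_i}(y_i)\subseteq B_r(x)$ of this kind, such that the balls $B_{5s_i}(y_i)$ cover $\Hd$-almost all of $J_v\cap B_{r/2}(x)$. Their radii satisfy
\[
\sum_is_i\le\delta^{-3}\sum_i\int_{B_{s_i}(y_i)}|\nabla v|^2\le\delta^{-3}r\,\omega(x,r).
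\]
The radii $\rho$ for which $\partial B_\rho(x)$ meets some $B_{5s_i}(y_i)$ form a set of measure at most $10\sum_is_i$. For almost every other $\rho<r/2$ the restriction of $v$ has no jumps, by (F2).
\end{proof}

\begin{lemma}[Decay]\label{lemma:decay}
There is $C_0>0$ such that for every $\tau\in(0,1/8]$ there is $\eps(\tau)>0$ with the following property. If $r\le1$ and, for some $\eps\le\eps(\tau)$,
\begin{equation}\label{eq:small}
\theta(x,r)\le\eps,\qquad\omega(x,r)\le\eps,\qquad|\{v=0\}\cap B_r(x)|\le\tfrac12|B_r|,
\end{equation}
then $e(x,\tau r)\le C_0\tau^3e(x,r)$.
\end{lemma}
\begin{proof}
Suppose that the claim fails for some $\tau$, with a constant $C_0$ to be chosen. Take a sequence of minimizers, possibly of different volumes, and of balls $B_{r_j}(x_j)$ that violate it, with $\theta_j,\omega_j\to0$. Rescale these balls to $B_1$ and call $v_j$ the rescaled minimizers. They satisfy \eqref{eq:filling} for the functional $\F_j$ obtained by multiplying the surface term of $\F$ by $r_j$. Set
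\[
\gamma_j^2=\omega_j+r_j\theta_j,\qquad\lambda_j=\gamma_j^{-2}\F_j(v_j;\cdot).
\]
Then $0<\gamma_j\to0$. By Remark \ref{oss:phi},
\begin{equation}\label{eq:contra}
\lambda_j(B_1)\le2\kappa^{-1},\qquad\lambda_j(B_\tau)\ge\kappa\,C_0\tau^3.
\end{equation}
We pass to subsequences without relabelling.

\smallskip
\emph{Step 1: the blow-up.} Let $\bar v_j$ and $b_j$ be given by Theorem \ref{teor:poincare}. For large $j$ we have $|\bar v_j|=1$ on at least a third of $B_1$, so $\big||b_j|-1\big|\le C\gamma_j$. Let $a_j=\Pi(b_j)\to a\in\Sph$. The functions
\[
z_j=\frac{\bar v_j-a_j}{\gamma_j}
\]
are bounded in $L^6\cap\bv$, so they converge in $L^2(B_1)$ to some $z$. Moreover $\|\nabla z_j\|_2\le1$ and $\Hd(J_{z_j})\to0$. Theorem \ref{teor:compactness}, applied to truncations of $z_j$, shows that $z\in W^{1,2}(B_1)$ and $\nabla z_j\rightharpoonup\nabla z$. Since $|\{v_j\ne\bar v_j\}|\to0$, we get
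\[
\frac{v_j-a_j}{\gamma_j}\to z\quad\text{a.e.},\qquad\frac{\nabla v_j}{\gamma_j}\rightharpoonup\nabla z\quad\text{in }L^2(B_1).
\]
In particular $v_j\to a$ a.e. So at almost every point $|v_j|=1$ eventually, which yields $z\cdot a=0$. As in Lemma \ref{lemma:lsc},
\begin{equation}\label{eq:liminf}
\int_AW(a,\nabla z)\,dx\le\liminf_j\lambda_j(A)\qquad\text{for every Borel set }A\subseteq B_1.
\end{equation}

\smallskip
\noindent\textbf{Claim.} There are $\rho\in(1/4,1/2)$ and a subsequence such that
\begin{equation}\label{eq:claim}
\limsup_j\lambda_j(B_\rho)\le\int_{B_\rho}W\big(a,\nabla(z+\psi)\big)\,dx\qquad\text{for all }\psi\in C_c^\infty(B_\rho;a^\perp).
\end{equation}
We only consider radii for which the traces of the functions involved agree with their restrictions to $\partial B_\rho$.

\smallskip
\emph{Step 2: the claim in case} (HA). We may assume $\sum_j\omega_j<+\infty$. By Lemma \ref{lemma:spheres}(b), for a.e.\ $\rho<1/2$ we have $v_j\in W^{1,2}(\partial B_\rho)$ for all large $j$. By Fubini's theorem and Fatou's lemma, we can choose such a $\rho\in(1/4,1/2)$ and a subsequence with
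\[
\frac{v_j-a_j}{\gamma_j}\to z\quad\Hd\text{-a.e.\ on }\partial B_\rho,\qquad\int_{\partial B_\rho}|\nabla_\tau v_j|^2\,d\Hd\le C\gamma_j^2.
\]
The convergence is then weak in $W^{1,2}(\partial B_\rho)$, hence strong in $H^{1/2}(\partial B_\rho)$. On the sphere, $|v_j|$ is a Sobolev function with values in $\{0,1\}$, so it equals $1$ for large $j$.

Let $h_j$ and $h$ be the harmonic extensions to $B_\rho$ of the traces of $v_j$ and $z$. Then $(h_j-a_j)/\gamma_j\to h$ in $W^{1,2}(B_\rho)$, and $h$ takes values in $a^\perp$. By Lemma \ref{lemma:extension}, $|h_j|\to1$ uniformly. For $\psi\in C_c^\infty(B_\rho;a^\perp)$ define
\[
w_j=\Pi(h_j+\gamma_j\psi)\quad\text{in }B_\rho,\qquad w_j=v_j\quad\text{elsewhere}.
\]
This competitor has no jumps in $\overline{B_\rho}$. The matrices $D\Pi(h_j+\gamma_j\psi)$ are bounded and converge in measure to the projection onto $a^\perp$. So $\nabla w_j/\gamma_j\to\nabla(h+\psi)$ in $L^2(B_\rho)$, and \eqref{eq:filling} gives
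\[
\limsup_j\lambda_j(B_\rho)\le\int_{B_\rho}W\big(a,\nabla(h+\psi)\big)\,dx.
\]
By density this holds for all $\psi\in W^{1,2}_0(B_\rho;a^\perp)$. Since $z-h$ belongs to this space, \eqref{eq:claim} follows.

\smallskip
\emph{Step 3: the claim in case} (WA). Let $T_j$ denote componentwise truncation at $\pm\gamma_j^{-1/2}$, and let $G_j=B_1\cap\{v_j\ne a_j+\gamma_jT_jz_j\}$. Theorem \ref{teor:poincare} and the $L^6$ bound on $z_j$ give $|G_j|\le C(\theta_j^{3/2}+\gamma_j^3)$. Since $r_j\theta_j\le\gamma_j^2$ and $r_j\le1$, we have $r_j\gamma_j^{-2}|G_j|\to0$. Let $\lambda$ be a weak$^*$ limit of $\lambda_j$ in $B_1$. We can choose $\rho\in(1/4,1/2)$ and a subsequence such that
\[
\lambda(\partial B_\rho)=0,\qquad r_j\gamma_j^{-2}\,\Hd(G_j\cap\partial B_\rho)\to0.
\]

Given $\psi$, take $s<\rho$ with $\operatorname{supp}\psi\subset B_s$, and a cut-off function $\zeta\in C_c^\infty(B_\rho)$ equal to $1$ on $B_s$. Set $w_j=v_j$ outside $B_\rho$, and
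\[
w_j=\Pi\Big(a_j+\gamma_j\big[\zeta\,T_j(z+\psi)+(1-\zeta)\,T_jz_j\big]\Big)\qquad\text{in }B_\rho.
\]
The argument of $\Pi$ converges uniformly to $a$. Up to null sets, the jumps of $w_j$ in $\overline{B_\rho}$ lie in $J_{v_j}\setminus B_s$ or in $G_j\cap\partial B_\rho$. Also, $T_j(z+\psi)\to z+\psi$ in $W^{1,2}$, and $T_j(z+\psi)-T_jz_j\to0$ in $L^2(B_\rho\setminus B_s)$. Therefore \eqref{eq:filling} gives
\[
\limsup_j\lambda_j(B_\rho)\le\int_{B_s}W\big(a,\nabla(z+\psi)\big)\,dx+C\int_{B_\rho\setminus B_s}|\nabla z|^2\,dx+C\lambda\big(\overline{B_\rho}\setminus B_s\big),
\]
with $C$ independent of $s$. Letting $s\to\rho$ proves \eqref{eq:claim}.

\smallskip
\emph{Step 4: conclusion.} By \eqref{eq:liminf} and \eqref{eq:claim}, $z$ minimizes $\int_{B_\rho}W(a,\nabla\cdot)$ among maps into $a^\perp$ with its boundary values. It thus solves a strongly elliptic system with constant coefficients. As $\|\nabla z\|_2\le1$, we have $|\nabla z|\le C(\kappa)$ in $B_{1/8}$. Now use \eqref{eq:claim} with $\psi=0$, and \eqref{eq:liminf} with $A=B_\rho\setminus B_\tau$:
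\[
\limsup_j\lambda_j(B_\tau)\le\int_{B_\tau}W(a,\nabla z)\,dx\le C'(\kappa)\,\tau^3.
\]
This contradicts \eqref{eq:contra} if $C_0>C'(\kappa)/\kappa$.
\end{proof}

\begin{prop}[Lower density estimate]\label{prop:regularity}
There is $\eps_0>0$ such that, if $r\le1$, $|B_r|\le V/2$ and
\[
\theta(x,r)+\omega(x,r)\le\eps_0,
\]
then $\Hd(J_v\cap B_{r/4}(x))=0$.
\end{prop}
\begin{proof}
By (F4), one of the sets $\{v\ne0\}$ and $\{v=0\}$ has measure at most $C\eps_0^{3/2}r^3$ in $B_r(x)$.

Suppose first that it is $\{v\ne0\}$. In case (WA), Lemma \ref{lemma:weak} gives $v=0$ in $B_{r/2}(x)$ if $\eps_0$ is small. In case (HA), Lemma \ref{lemma:spheres}(b) shows that $|v|$ is constant on $\partial B_\rho(x)$ for at least half of the radii $\rho\in(r/4,r/2)$. By the volume bound, this constant is zero for a set of radii of positive measure. For one of them $p(B_\rho(x))=0$, and Lemma \ref{lemma:splitting} gives $v=0$ in $B_\rho(x)$.

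Suppose now that it is $\{v=0\}$. Fix $\tau\le1/8$ with $C_0\tau^{1/2}\le1$. We shall choose $\eps\le\eps(\tau)$ small in terms of $\tau$, and then $\eps_0$ small in terms of $\eps$ and $\tau$. Let $y\in B_{r/2}(x)$ and $r_i=\tau^ir/2$. We prove by induction that \eqref{eq:small} holds in every $B_{r_i}(y)$. This is clear for $i=0$. If it holds for all indices less than $i$, Lemma \ref{lemma:decay} gives
\begin{equation}\label{eq:iteration}
e(y,r_k)\le\tau^{5k/2}e(x,r)\qquad\text{for }k\le i.
\end{equation}
Since $e(x,r)\le\eps_0r$, we get $\omega(y,r_k)\le2\eps_0\le\eps$ for $k\le i$. By (F4) in $B_{r_{i-1}}(y)$,
\[
|\{v=0\}\cap B_{r_i}(y)|\le C\eps^{3/2}r_{i-1}^3\le\tfrac12|B_{r_i}|.
\]
It remains to bound $\theta$. In case (HA), Lemma \ref{lemma:spheres}(a) gives
\[
\theta(y,r_i)\le(2\tau)^{-2}\,\theta(y,r_{i-1}/2)\le C\tau^{-2}\big(\eps_0^{1/2}+\eps^{3/2}\big)\le\eps.
\]
In case (WA), we combine $\theta(x,r)\le\eps_0$ with \eqref{eq:iteration} and $e(x,r)\le Cr^2$:
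\[
\theta(y,r_i)\le\min\big\{4\tau^{-2i}\eps_0,\ C\tau^{i/2}\big\}\le C\eps_0^{1/5}\le\eps.
\]
This completes the induction. By \eqref{eq:iteration}, $\theta(y,r_i)\to0$ for every $y\in B_{r/2}(x)$, and (F3) yields $\Hd(J_v\cap B_{r/2}(x))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main1}]
A solution exists by Proposition \ref{prop:existence}. Given any solution $v$, let $K$ be the support of $\Hd\lfloor J_v$. Proposition \ref{prop:regularity} gives
\begin{equation}\label{eq:lower}
\theta(x,r)+\omega(x,r)>\eps_0\qquad\text{for }x\in K,\ r\le1,\ |B_r|\le V/2.
\end{equation}
By (F3), $\Hd(K\setminus J_v)=0$, and so $\Hd(K\triangle J_v)=0$. For fixed $r$ the left side of \eqref{eq:lower} tends to $0$ as $|x|\to\infty$. Hence $K$ is compact.

On each component of $\R^3\setminus K$ the function $v$ is of class $W^{1,2}$, so $|v|$ is constant there. Let $\Omega$ be the union of the components where $|v|=1$, and let $u=v|_\Omega$. The set $\Omega$ is bounded, because the unbounded component has infinite measure. Clearly $\partial\Omega\subseteq K$. Near a point outside $\overline\Omega$ we have $v=0$ a.e., so such a point is not in $K$. Thus $\partial\Omega=K$. Every component $E$ of $\Omega$ has finite perimeter and $p(E)=0$, so $\Omega$ is connected by Lemma \ref{lemma:splitting}.

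We conclude that $(\Omega,u)$ is an open droplet with $\overline\E(\Omega,u)=\F(v)=m$. By (F1), every open droplet $(\Omega',u')$ of volume $V$ satisfies $\overline\E(\Omega',u')\ge\F(u'\chi_{\Omega'})\ge m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main2}]
Lemma \ref{lemma:weak} gives the upper bound on the area and the lower bound on the volume. It also gives $\omega(x,r)\le Cr$. Hence \eqref{eq:lower} implies $\theta(x,r)\ge\eps_0/2$ for $x\in\partial\Omega$ and $r\le c\min\{1,V^{1/3}\}$, and Morrey's lemma implies $u\in C^{0,1/2}_{\rm loc}(\Omega)$. Finally $p(E)=P(E;\Omega)$, so the isoperimetric inequality is Lemma \ref{lemma:splitting}.
\end{proof}

\begin{oss}\label{oss:any}
If $(\Omega',u')$ is any optimal open droplet, then $u'\chi_{\Omega'}$ solves \eqref{eq:problemr}, and $\Omega'$ is contained in the set $\Omega$ constructed above. In particular, in case (WA) the director $u'$ is continuous in $\Omega'$.
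\end{oss}

\begin{oss}\label{oss:cone}
Prescribing an angle $u\cdot\nu=s_0\in(0,1)$ is not an elliptic condition. Its convex envelope is $\varphi(a,p)=\mu\,a\cdot p/s_0$ on the cone $\{a\cdot p\ge s_0|p|\}$, and $+\infty$ elsewhere. Theorem \ref{teor:main1} holds for this density with the proof given for (HA). The only change is that $(v^--v^+)\cdot\nu\ge s_0$ in Lemma \ref{lemma:spheres}.
\end{oss}

\section{Comparison with Lipschitz droplets}\label{sec:lipschitz}

The three parts of Theorem \ref{teor:main3} are proved in Propositions \ref{prop:nogap}, \ref{prop:penalty} and \ref{prop:nonconvex}. Constants may now also depend on $V$.

\begin{prop}\label{prop:nogap}
In case {\rm(WA)}, the infimum \eqref{eq:problem} equals $m$.
\end{prop}
\begin{proof}
Since $\E\ge\overline\E$, the infimum is at least $m$. For the converse, let $v=u\chi_\Omega$ be as in Theorem \ref{teor:main1}. Let $K=\partial\Omega$, let $\Sigma$ be the surface part of $\F(v;\cdot)$, and fix a small $\eta>0$.

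\smallskip
\emph{Step 1: moving the boundary inside $\Omega$.} For $\Hd$-a.e.\ $x\in K$, with $\nu=\nu(x)$, the following hold for all small $r$:
\begin{enumerate}[label=(\roman*)]
\item $|(y-x)\cdot\nu|<\eta r$ for all $y\in K\cap B_r(x)$;
\item $\Hd(K\cap B_r(x))\ge r^2$ and $\Sigma(B_r(x))\ge\pi r^2\big[\varphi(v^-(x),\nu)+\varphi(v^+(x),-\nu)-\eta\big]$;
\item for some $t\in(\eta r,2\eta r)$, the discs $D^\pm=B_r(x)\cap\{(y-x)\cdot\nu=\pm t\}$ satisfy
\[
\int_{D^\pm}|v-v^\pm(x)|\,d\Hd\le\eta r^2.
\]
\end{enumerate}
Indeed, (i) follows from the existence of an approximate tangent plane and the lower density bound, (ii) from differentiation of measures, and (iii) from the definition of the traces and Fubini's theorem. The slab $S=B_r(x)\cap\{|(y-x)\cdot\nu|<t\}$ contains $K\cap B_r(x)$, and its lateral area is at most $C\eta r^2$. Since $\varphi$ is Lipschitz,
\begin{equation}\label{eq:slab}
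\int_{\partial S\cap\Omega}\varphi(u,-\nu_S)\,d\Hd\le\Sigma(B_r(x))+C\eta r^2.
\end{equation}

By Vitali's covering theorem, finitely many disjoint balls of this kind cover $K$ up to a compact set of $\Hd$ measure less than $\eta$. We cover this remainder by finitely many open balls of total surface area at most $C\eta$. Let $N$ be the union of these last balls and of the slabs. Then $N$ is an open neighbourhood of $K$, and $A=\Omega\setminus N$ is a compact subset of $\Omega$ with finite perimeter. Summing \eqref{eq:slab} and using (ii), we get
\[
|A|\ge V-C\eta,\qquad\int_{\partial^*A}\varphi(u,\nu_A)\,d\Hd\le\Sigma(\R^3)+C\eta.
\]

\emph{Step 2: corrugation.} Choose a smooth open set $O$ with $A\subset O\Subset\Omega$. By Theorem \ref{teor:main2}, $u$ is uniformly continuous on $O$. By Jensen's inequality, a fine enough mollification $\psi$ of $\chi_A$ satisfies $\int_O\varphi(u,-\nabla\psi)\le\Sigma(\R^3)+C\eta$. Theorem \ref{teor:relaxation}, with $G(x,p)=F(u(x),-p)$, then gives $\psi'\in C_c^\infty(O)$ such that
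\[
\|\psi'-\chi_A\|_1\le\eta^2,\qquad\int_OF(u,-\nabla\psi')\,dx\le\Sigma(\R^3)+C\eta.
\]
By the coarea formula and Sard's theorem, there is $s\in(\eta,1-\eta)$ for which $\Omega'=\{\psi'>s\}$ is smooth and
\[
\int_{\partial\Omega'}f(u\cdot\nu)\,d\Hd\le\frac{\Sigma(\R^3)+C\eta}{1-2\eta}.
\]
Moreover $\Omega'\subset\Omega$ and $|\Omega'\triangle A|\le\eta$. Thus $\E(\Omega',u)\le m+C\eta$ and $V-C\eta\le|\Omega'|\le V$. We dilate to volume $V$ and let $\eta\to0$.
\end{proof}

\begin{prop}\label{prop:penalty}
Assume {\rm(HA)}, and let $m_k$ be the value of \eqref{eq:problemr} for $f_k(s)=\mu+k(1-s)$. Then $m_k\to m$.
\end{prop}
\begin{proof}
The densities $\varphi_k(a,p)=\mu|p|+k(|p|-a\cdot p)$ increase to $\varphi$. So the corresponding functionals $\F^{k}$ increase to $\F$, and $m_k$ increases to some $m_\infty\le m$. Apply Lemma \ref{lemma:profiles} to a sequence of minimizers $v_k$ of $\F^k$. For fixed $l$ we obtain $\sum_i\F^l(v^i)\le\liminf_k\F^l(v_k)\le m_\infty$. By monotone convergence and \eqref{eq:scaling},
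\[
m_\infty\ge\sum_i\F(v^i)\ge m\sum_i\big(\|v^i\|_1/V\big)^{2/3}\ge m.\qedhere
\]
\end{proof}

For the last result we use a theorem of Brezis, Coron and Lieb \cite{BCL}: every $u\in W^{1,2}(B_1;\Sph)$ with $u(x)=x$ on $\partial B_1$ satisfies $\int_{B_1}|\nabla u|^2\ge8\pi$, with equality only for $u=x/|x|$.

\begin{prop}\label{prop:nonconvex}
Let $W(a,\xi)=|\xi|^2$, and let $f$ be of type {\rm(WA)} with $f(s)>f(1)=:\mu$ for $|s|<1$. If $V$ is large enough, no optimal open droplet is convex.
\end{prop}
\begin{proof}
By Carath\'eodory's theorem, $\varphi(a,\nu)$ is the minimum of $\sum_{i=1}^4F(a,p_i)$ under the condition $\sum_ip_i=\nu$. Since $F(a,p)\ge\mu|p|$, we have $\varphi(a,\nu)\ge\mu$ for $|\nu|=1$. Equality forces every $p_i$ to be a nonnegative multiple of $\nu$, hence $f(a\cdot\nu)=\mu$ and $a=\pm\nu$.

Suppose that there are convex optimal droplets of volume $|B_{R_j}|$ with $R_j\to\infty$, and let $(\Omega_j,u_j)$ be their dilations by $1/R_j$. Comparison with the ball and the director $x/|x|$ gives
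\[
\int_{\Omega_j}|\nabla u_j|^2+R_j\int_{\partial\Omega_j}\big(\varphi(u_j,\nu)-\mu\big)\,d\Hd+R_j\,\mu\big(\Hd(\partial\Omega_j)-4\pi\big)\le8\pi,
\]
and all three terms are nonnegative. Hence, after translations, the convex sets $\Omega_j$ converge to $B_1$ in the Hausdorff distance. By convexity, the $1$-homogeneous radial maps $\Phi_j\colon B_1\to\Omega_j$ converge to the identity in $W^{1,\infty}$.

The maps $w_j=u_j\circ\Phi_j$ satisfy $\limsup_j\int_{B_1}|\nabla w_j|^2\le8\pi$. Along a subsequence $w_j\rightharpoonup w$ in $W^{1,2}(B_1;\Sph)$, and the traces converge in $L^2$. So $\varphi(w(x),x)=\mu$, and $w(x)\cdot x\in\{-1,1\}$, for a.e.\ $x\in\partial B_1$. A function in $H^{1/2}(\partial B_1)$ with values in $\{-1,1\}$ is constant. The theorem of \cite{BCL} now gives $w=\pm x/|x|$, and the convergence is strong in $W^{1,2}(B_1)$.

Consequently, for some $\rho\in(0,1)$ a subsequence converges strongly in $W^{1,2}(\partial B_\rho)$. The degree on $\partial B_\rho$ is the normalized integral of the Jacobian, so $w_j$ has degree $\pm1$ there for large $j$. But $w_j$ is continuous in $B_1$ by Remark \ref{oss:any}, so its degree is zero. This is a contradiction.
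\end{proof}

\begin{proof}[Proof of Theorem \ref{teor:main3}]
Part (a) is Proposition \ref{prop:nogap}, and (b) follows from (a) and Proposition \ref{prop:penalty}. By (a), a pair attaining the infimum \eqref{eq:problem} is an optimal open droplet, so (c) follows from Proposition \ref{prop:nonconvex}.
\end{proof}

\end{document}
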